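\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\Nil}{\mathbf{Nil}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
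\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[$K$-regularity of Stein surfaces]{$K$-regularity of the algebra of holomorphic functions on a Stein surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Stein manifold and $\cO(X)$ its algebra of holomorphic functions. We prove that if $\dim X\le 2$, then $K_n(\cO(X))=K_n(\cO(X)[t_1,\dots,t_p])$ for all $n\in\Z$ and $p\ge 1$. This holds even though $\cO(X)[t]$ is never coherent when $X$ is a surface. In arbitrary dimension, we show that the same conclusion is equivalent to the vanishing of $NK_n(\cO(X))$ for large $n$. The method also applies to products of regular local $\Q$-algebras of dimension at most two, and gives uniform bounds for the stable trivialization of projective modules over polynomial rings over such algebras.
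\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A ring $R$ is \emph{$K$-regular} if $K_n(R)\to K_n(R[t_1,\dots,t_p])$ is an isomorphism for all $n\in\Z$ and $p\ge 1$. We write $NK_n(R)$ for the cokernel of this map when $p=1$. We say that $R$ is \emph{regular coherent} if it is coherent and every finitely presented module has finite projective dimension. Regular noetherian rings are $K$-regular by the work of Bass and Quillen, and Gersten \cite{gersten} extended this to those regular coherent rings whose polynomial rings are all coherent. Rosenberg conjectured that the $K_0$ of any $C^*$-algebra is invariant under polynomial extensions \cite[Conjecture 2.1]{ros}. The algebra of continuous functions on a compact space is indeed $K$-regular; this is due to Rosenberg, Friedlander--Walker and Corti\~nas--Thom in the complex case (see \cite[Section 8]{ct}) and to Aoki \cite{aoki} over any local field. We consider the holomorphic counterpart.

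\begin{question}\label{q:stein}
Is the algebra $\cO(X)$ of holomorphic functions on a Stein manifold $X$ a $K$-regular ring?
\end{question}

Here $\cO(X)$ is regarded as an abstract ring. If $X$ is an open Riemann surface, then $\cO(X)$ is a Pr\"ufer domain and Gersten's theorem gives a positive answer. If $X$ has dimension two, then $\cO(X)$ is regular coherent, so $NK_n(\cO(X))=0$ for $n\ge 1$ by results of Waldhausen \cite{wald} and Swan \cite{swan}. But $\cO(X)[t]$ is not coherent (Lemma \ref{lem:noncoh}), so the argument cannot be repeated with a second variable. Our main result answers Question \ref{q:stein} for surfaces.

\begin{thm}\label{intro:main}
Let $X$ be a Stein manifold of dimension at most two. Then $\cO(X)$ is $K$-regular, and its algebraic Hochschild homology is $HH_n(\cO(X)/\C)\cong\Omega^n_{\cO(X)/\C}$.
\end{thm}

For example, every finitely generated projective module over $\cO(\C^2)[t_1,\dots,t_p]$ is stably free. We also prove that any product of regular local $\Q$-algebras of dimension at most two is $K$-regular. This includes Soublin's ring $\Q^{\N}[[x,y]]$, the classical example of a coherent ring whose polynomial ring is not coherent \cite{soublin}.

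We point out that we do not settle Question \ref{q:stein} in dimension three or more. In that range we prove only the following reduction, which is the key step for Theorem \ref{intro:main}.

\begin{thm}\label{intro:crit}
Let $X$ be a Stein manifold of any dimension. If $NK_n(\cO(X))=0$ for all sufficiently large $n$, then $\cO(X)$ is $K$-regular.
\end{thm}

The main tool is the description of the $NK$-groups of a commutative $\Q$-algebra in terms of Hochschild homology and $cdh$-cohomology of differential forms, due to Corti\~nas, Haesemeyer, Walker and Weibel \cite{chww}. We raise the degree of a hypothetical nonzero class by multiplying it by differentials of transcendental constants. The use of such constants also comes from \cite{chww}, where it is shown that $NK_n(R)=0$ implies $NK_{n-1}(R)=0$ when $R$ is essentially of finite type over a field of infinite transcendence degree. An algebra of that kind is defined over a finitely generated subfield, and no such descent is available for $\cO(X)$. We use instead that $\cO(X)$ is pure in a product of power series rings, on which the discontinuous derivations of $\C$ act coefficientwise. This controls the Hochschild part of $NK$, and an induction on the cohomological degree then controls the $cdh$ part.

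A preprint of Vogel \cite[Theorem 2]{vogel} asserts that the nonconnective Nil spectrum vanishes for a class of rings containing all regular coherent ones, which would imply $K$-regularity in dimension two. We have not verified that assertion, and nothing here depends on it. Our proof makes essential use of the derivations of the constant field, and gives no information about regular coherent rings in general.

The article is arranged as follows. In Section \ref{sec:tower} we attach to a commutative algebra a family of groups, indexed by a tower of subfields of the ground field, whose bottom level computes $NK$. In Section \ref{sec:der} we prove Theorem \ref{thm:crit}, a general criterion for $K$-regularity. Section \ref{sec:stein} contains the proofs of Theorems \ref{intro:main} and \ref{intro:crit}, and the application to products of local rings. In Appendix \ref{sec:noncoh} we show that $\cO(X)[t]$ is not coherent when $X$ is a Stein surface.

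\section{Differential forms relative to a tower of subfields}\label{sec:tower}

All rings are commutative and unital. In this section and the next, $k$ is a field of infinite transcendence degree over $\Q$. Fix algebraically independent elements $\lambda_1,\lambda_2,\ldots\in k$ and put
\[
k_0=\Q,\qquad k_r=\Q(\lambda_1,\dots,\lambda_r).
\]
For each $r\ge 0$ choose a derivation $\partial_r:k\to k$ which vanishes on $k_r$ and satisfies $\partial_r(\lambda_{r+1})=1$. One exists because the $\lambda_i$ are part of a transcendence basis.

If $A$ is a $k$-algebra, write $\Omega^j_{A,r}=\Omega^j_{A/k_r}$, with $\Omega^{-1}_{A,r}=0$. The exterior algebra $\Omega^*_{A,r+1}$ is the quotient of $\Omega^*_{A,r}$ by the ideal generated by $d\lambda_{r+1}$. Hence we have a natural complex
\begin{equation}\label{seq:forms}
0\lra\Omega^{j-1}_{A,r+1}\xrightarrow{\ d\lambda_{r+1}\wedge\ }\Omega^j_{A,r}\lra\Omega^j_{A,r+1}\lra 0,
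\end{equation}
which is exact except perhaps at $\Omega^{j-1}_{A,r+1}$. A $k_r$-linear derivation $\delta$ from $A$ to an $A$-module $M$ defines a contraction map $c_\delta:\Omega^j_{A,r}\to\Omega^{j-1}_{A,r+1}\otimes_AM$,
\[
c_\delta(a_0\,da_1\cdots da_j)=\sum_{i=1}^j(-1)^{i-1}a_0\,da_1\cdots\widehat{da_i}\cdots da_j\otimes\delta(a_i).
\]
Since $d\lambda_{r+1}$ vanishes in $\Omega^1_{A,r+1}$, we have
\begin{equation}\label{eq:contract}
c_\delta(d\lambda_{r+1}\wedge\omega)=\omega\otimes\delta(\lambda_{r+1})\qquad(\omega\in\Omega^{j-1}_{A,r+1}).
\end{equation}

\begin{lem}\label{lem:smooth}
If $A$ is a smooth $k$-algebra, or a polynomial $k$-algebra on any set of variables, then \eqref{seq:forms} is split exact.
\end{lem}
\begin{proof}
By formal smoothness, $\partial_r$ extends to a derivation $\delta:A\to A$. By \eqref{eq:contract}, $c_\delta$ is a left inverse of $d\lambda_{r+1}\wedge$.
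\end{proof}

Now let $R$ be any $k$-algebra. Choose a simplicial resolution $P_\bullet\to R$ by polynomial $k$-algebras, and let $L^j_r$ be the chain complex of the simplicial $R$-module $\Omega^j_{P_\bullet,r}\otimes_{P_\bullet}R$. Then $H_0(L^j_r)=\Omega^j_{R,r}$, and Lemma \ref{lem:smooth} gives exact sequences of complexes
\begin{equation}\label{seq:L}
0\lra L^{j-1}_{r+1}\lra L^j_r\lra L^j_{r+1}\lra 0.
\end{equation}
Each $P_n$ is a filtered colimit of smooth $k_r$-algebras, so $L^j_r$ is the $j$-th derived exterior power of the cotangent complex of $R$ over $k_r$. Thus its homology is a Hodge component of Hochschild homology \cite[Theorem 3.5.8 and Proposition 4.5.13]{loday}:
\begin{equation}\label{eq:hodge}
H_i(L^j_r)=HH^{(j)}_{i+j}(R/k_r).
\end{equation}

Next consider the $cdh$ site of separated $k$-schemes of finite type, and let $\underline{\Omega}^j_r$ be the sheaf associated to $U\mapsto\Gamma(U,\Omega^j_{U/k_r})$. By resolution of singularities, every such scheme has a $cdh$ cover by smooth affine schemes. Hence Lemma \ref{lem:smooth} gives exact sequences of sheaves
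\begin{equation}\label{seq:sheaves}
0\lra\underline{\Omega}^{j-1}_{r+1}\lra\underline{\Omega}^j_r\lra\underline{\Omega}^j_{r+1}\lra 0.
\end{equation}
Let $I^j_r$ be an injective resolution of $\underline{\Omega}^j_r$ and put
\[
I^j_r(R)=\colim_A I^j_r(\Spec A),
\]
where $A$ runs over the finitely generated $k$-subalgebras of $R$. As in \cite{chww}, we write $H^*_{\cdh}(R,\Omega^j_r)$ for the cohomology of this complex. Regard $L^j_r$ as a cochain complex in nonpositive degrees, and let $E^i(j,r)$ be the $i$-th cohomology group of the homotopy fiber of the composite
\[
L^j_r\lra\Omega^j_{R,r}\lra I^j_r(R).
\]
Explicitly, $E^i(-1,r)=0$, and for $j\ge 0$ we have
\begin{equation}\label{eq:E}
E^i(j,r)=\begin{cases}
H_{-i}(L^j_r)& i<0,\\
\Ker\bigl(\Omega^j_{R,r}\to H^0_{\cdh}(R,\Omega^j_r)\bigr)& i=0,\\
\Coker\bigl(\Omega^j_{R,r}\to H^0_{\cdh}(R,\Omega^j_r)\bigr)& i=1,\\
H^{i-1}_{\cdh}(R,\Omega^j_r)& i\ge 2.
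\end{cases}
\end{equation}
In particular these groups do not depend on the choice of resolutions.

\begin{lem}\label{lem:les}
For all $j,r\ge 0$ there is a long exact sequence
\[
\cdots\to E^{i-1}(j,r+1)\to E^i(j-1,r+1)\to E^i(j,r)\to E^i(j,r+1)\to\cdots
\]
In negative degrees it is the homology sequence of \eqref{seq:L}.
\end{lem}
\begin{proof}
Choose injective resolutions of the three sheaves in \eqref{seq:sheaves} which form a short exact sequence of complexes. This sequence is degreewise split, so it remains exact after evaluation at $R$. It receives a map from \eqref{seq:L}, and therefore the homotopy fibers form a short exact sequence of complexes.
\end{proof}

In this notation, the results we need from \cite{chww} read as follows.

\begin{thm}[Corti\~nas--Haesemeyer--Walker--Weibel]\label{thm:chww}
Let $R$ be a commutative $k$-algebra, not necessarily noetherian.
\begin{itemize}
\item[i)] For every $n\in\Z$ there is an isomorphism
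\[
NK_n(R)\cong t\Q[t]\otimes_\Q\bigoplus_{j\ge 0}E^{j-n+1}(j,0).
\]
\item[ii)] We have $K_n(R)=K_n(R[t_1,\dots,t_p])$ if and only if $NK_q(R)=0$ for $n-p<q\le n$.
\end{itemize}
\end{thm}

Part i) is \cite[Proposition 4.1 and Lemma 3.4]{chww} combined with \eqref{eq:hodge} and \eqref{eq:E}. Part ii) is \cite[Theorem 0.1]{chww}.

\section{Algebras with enough derivations}\label{sec:der}

Recall that a monomorphism of $R$-modules $\iota:R\to M$ is \emph{pure} if every finite system of linear equations over $R$ which is solvable in $M$ is solvable in $R$. Equivalently, every map from a finitely presented module to $\Coker(\iota)$ lifts to $M$ \cite[Theorem 4.89]{lam}.

\begin{lem}\label{lem:pure}
Let $\iota:R\to M$ be a pure monomorphism and $C$ a complex of $R$-modules. Then $\id\otimes\iota:C\to C\otimes_RM$ is injective on homology.
\end{lem}
\begin{proof}
Write $\Coker(\iota)$ as a filtered colimit of finitely presented modules $N_\alpha$ and put $M_\alpha=M\times_{\Coker(\iota)}N_\alpha$. By purity each map $R\to M_\alpha$ is a split injection, so $H_*(C)\to H_*(C\otimes_RM_\alpha)$ is injective. Now pass to the colimit.
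\end{proof}

We say that a $k$-algebra $R$ \emph{has enough derivations} if there is a pure monomorphism of $R$-modules $\iota:R\to M$ such that for every derivation $\partial:k\to k$ there is a derivation $\delta:R\to M$ with $\delta(a)=\iota(\partial(a))$ for all $a\in k$.

\begin{ex}\label{ex:series}
Let $S=\prod_\alpha\kappa_\alpha[[x_1,\dots,x_{d_\alpha}]]$, where the $\kappa_\alpha$ are field extensions of $k$. Because the characteristic is zero, a derivation of $k$ extends to each $\kappa_\alpha$, and hence to $S$ by acting on coefficients. Thus any $k$-algebra which admits a pure $k$-algebra homomorphism to $S$ has enough derivations.
\end{ex}

\begin{prop}\label{prop:inj}
If $R$ has enough derivations, then the map $L^{j-1}_{r+1}\to L^j_r$ of \eqref{seq:L} is injective on homology for all $j,r\ge 0$.
\end{prop}
\begin{proof}
Let $\delta:R\to M$ be a derivation extending $\iota\circ\partial_r$. It is $k_r$-linear and $\delta(\lambda_{r+1})=\iota(1)$. Composing $\delta$ with the augmentations $P_n\to R$, we get derivations $P_n\to M$ which are compatible with faces and degeneracies. The associated contractions therefore define a chain map
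\[
c_\delta:L^j_r\to L^{j-1}_{r+1}\otimes_RM.
\]
By \eqref{eq:contract}, the composite of $L^{j-1}_{r+1}\to L^j_r$ with $c_\delta$ is $\id\otimes\iota$. The latter is injective on homology by Lemma \ref{lem:pure}.
\end{proof}

\begin{lem}\label{lem:grid}
Let $G(j,r)$, $j\ge -1$, $r\ge 0$, be abelian groups with $G(-1,r)=0$. Assume that for all $j,r\ge 0$ there is an exact sequence
\[
0\to G(j-1,r+1)\to G(j,r)\to G(j,r+1).
\]
If $G(j,0)=0$ for all large $j$, then $G(j,r)=0$ for all $j$ and $r$.
\end{lem}
\begin{proof}
Suppose that $G(j,0)=0$ for $j\ge J$. For $j\ge 0$, composing $r$ of the given injections embeds $G(j,r)$ in $G(j+r,0)$. Hence $G(j,r)=0$ for all $j$ whenever $r\ge J$. By exactness, if $G(j,r+1)=0$ for all $j$, then $G(j,r)=0$ for all $j$. The lemma follows by descending induction on $r$.
\end{proof}

\begin{thm}\label{thm:crit}
Let $k$ be a field of infinite transcendence degree over $\Q$ and $R$ a commutative $k$-algebra with enough derivations. Assume that $NK_n(R)=0$ for all sufficiently large $n$. Then
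\begin{itemize}
\item[i)] $R$ is $K$-regular;
\item[ii)] $HH_n(R/k)\cong\Omega^n_{R/k}$ for all $n\ge 0$.
\end{itemize}
\end{thm}
\begin{proof}
We show that $E^i(j,r)=0$ for all $i$, $j$ and $r$. Fix $i$. By part i) of Theorem \ref{thm:chww}, $E^i(j,0)$ is isomorphic to a direct summand of $NK_{j-i+1}(R)$, so it vanishes for large $j$. By Lemmas \ref{lem:les} and \ref{lem:grid}, it is therefore enough to prove that the maps
\begin{equation}\label{map:raise}
E^i(j-1,r+1)\to E^i(j,r)\qquad(j,r\ge 0)
\end{equation}
are injective. For $i<0$ this is Proposition \ref{prop:inj}, so the groups $E^i(j,r)$ vanish in all negative degrees. Let $i\ge 0$ and assume by induction that $E^{i-1}(j,r)=0$ for all $j$ and $r$. By Lemma \ref{lem:les}, the kernel of \eqref{map:raise} is a quotient of $E^{i-1}(j,r+1)=0$. This completes the induction. It follows from Theorem \ref{thm:chww} that $NK_n(R)=0$ for all $n\in\Z$ and that $R$ is $K$-regular, which proves i).

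To prove ii), let $T$ be a transcendence basis of $k$ over $\Q$. Any finite subset $T'\subset T$ can be taken as an initial segment of the sequence $\lambda_1,\lambda_2,\dots$. By what we have just shown, the complex $\Omega^j_{P_\bullet/\Q(T')}\otimes_{P_\bullet}R$ has no homology in positive degrees. Since $k$ is separable algebraic over $\Q(T)$, the colimit of these complexes over all $T'$ is $\Omega^j_{P_\bullet/k}\otimes_{P_\bullet}R$. By the analogue of \eqref{eq:hodge} over $k$, we get $HH^{(j)}_n(R/k)=0$ for $j\neq n$ and $HH^{(n)}_n(R/k)=\Omega^n_{R/k}$. Now ii) follows from the Hodge decomposition.
\end{proof}

The following lemma is well known (see \cite{wald} and \cite{swan}). We include the proof to make clear that it does not require $R[t]$ to be coherent.

\begin{lem}\label{lem:nil}
If $R$ is regular coherent, then $NK_n(R)=0$ for $n\ge 1$.
\end{lem}
\begin{proof}
Let $\Nil(R)$ be the exact category of finitely generated projective modules equipped with a nilpotent endomorphism. For $n\ge 1$, $NK_n(R)$ is the cokernel of the map $K_{n-1}(R)\to K_{n-1}(\Nil(R))$ induced by $P\mapsto(P,0)$ \cite[Theorem V.8.1]{kbook}. Let $\cN$ be the category of finitely presented modules equipped with a nilpotent endomorphism. It is abelian because $R$ is coherent.

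Let $(M,\nu)\in\cN$ with $\nu^m=0$. A surjection $R^l\to M$ extends to a surjection $((R[t]/t^m)^l,t)\to(M,\nu)$, whose source is in $\Nil(R)$. Since $M$ has finite projective dimension, repeating this gives a finite resolution of $(M,\nu)$ by objects of $\Nil(R)$. Hence $K_*(\Nil(R))=K_*(\cN)$ in nonnegative degrees by Quillen's resolution theorem \cite{quillen}. By d\'evissage along the submodules $\nu^iM$, the latter is the $K$-theory of the category of finitely presented $R$-modules, which is $K_*(R)$ by resolution again.
\end{proof}

\begin{coro}\label{coro:coh}
Let $k$ be a field of infinite transcendence degree over $\Q$. Every regular coherent commutative $k$-algebra with enough derivations satisfies i) and ii) of Theorem \ref{thm:crit}.
\end{coro}
\begin{proof}
Combine Lemma \ref{lem:nil} and Theorem \ref{thm:crit}.
\end{proof}

\section{Stein manifolds and products of regular local rings}\label{sec:stein}

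Stein manifolds are assumed second countable and of finite dimension, but need not be connected. We use Cartan's Theorems A and B \cite{gr}. The first says that a coherent analytic sheaf on a Stein manifold is generated by its global sections, and the second that its higher cohomology vanishes.

\begin{prop}\label{prop:steinder}
For every Stein manifold $X$, the $\C$-algebra $\cO(X)$ has enough derivations.
\end{prop}
\begin{proof}
By Example \ref{ex:series}, it suffices to show that the Taylor expansion map
\[
\cO(X)\to\prod_{x\in X}\widehat{\cO}_{X,x}
\]
is pure. It is clearly injective. Let $a:\cO_X^m\to\cO_X^l$ be given by a matrix over $\cO(X)$, let $b\in\cO(X)^l$, and assume that $au=b$ is solvable in every $\widehat{\cO}_{X,x}$. Then it is solvable in every $\cO_{X,x}$, by faithful flatness of completion. Thus $b$ is a global section of the image sheaf of $a$. Since $H^1(X,\Ker a)=0$, we have $b=au$ for some $u\in\cO(X)^m$.
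\end{proof}

The next lemma is a standard consequence of Theorem B; compare \cite{forster}.

\begin{lem}\label{lem:steincoh}
If $X$ is a Stein manifold of dimension at most two, then $\cO(X)$ is regular coherent.
\end{lem}
\begin{proof}
It is enough to show that the kernel of any homomorphism $a:\cO(X)^m\to\cO(X)^l$ is finitely generated and projective. This kernel is $\Gamma(X,\cK)$, where $\cK$ is the kernel of the associated map of sheaves. The stalks of $\cK$ are second syzygies over regular local rings of dimension at most two, so $\cK$ is locally free, of rank at most $m$.

Suppose that a finite family of sections generates $\cK$ outside an analytic set $Z$ of dimension at most $d$. Choose a point in each irreducible component of $Z$. These points form a closed discrete set, so by Theorem B there are $m$ sections of $\cK$ which generate the fiber at all of them. The enlarged family generates $\cK$ outside an analytic set of dimension at most $d-1$. Starting with $Z=X$, we obtain in three steps a surjection $\pi:\cO_X^{3m}\to\cK$. It splits, because $H^1(X,\mathcal{H}om(\cK,\Ker\pi))=0$. Hence $\Gamma(X,\cK)$ is a direct summand of $\cO(X)^{3m}$.
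\end{proof}

We can now prove Theorems \ref{intro:main} and \ref{intro:crit}, which are contained in the following.

\begin{thm}\label{thm:stein}
Let $X$ be a Stein manifold and $R=\cO(X)$.
\begin{itemize}
\item[i)] $R$ is $K$-regular if and only if $NK_n(R)=0$ for all sufficiently large $n$. In that case $HH_n(R/\C)\cong\Omega^n_{R/\C}$ for all $n\ge 0$.
\item[ii)] The conditions of part i) hold if $\dim X\le 2$.
\end{itemize}
\end{thm}
\begin{proof}
The field $\C$ has infinite transcendence degree over $\Q$, so part i) follows from Proposition \ref{prop:steinder} and Theorem \ref{thm:crit}. Part ii) follows from Lemmas \ref{lem:steincoh} and \ref{lem:nil}.
\end{proof}

\begin{ex}\label{ex:plane}
Finitely generated projective $\cO(\C^2)$-modules correspond to holomorphic vector bundles on $\C^2$ \cite{forster}, and these are trivial by Grauert's Oka principle. Hence $K_0(\cO(\C^2)[t_1,\dots,t_p])=\Z$ for all $p$, by Theorem \ref{thm:stein}. That is, every finitely generated projective module over this ring is stably free.
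\end{ex}

\begin{rem}\label{rem:higher}
The bound on $\dim X$ is used only in Lemma \ref{lem:steincoh}. In higher dimension the sheaf $\cK$ need not be locally free, and we have no substitute for Lemma \ref{lem:nil}.
\end{rem}

Our second application makes no assumption on the size of the ground field.

\begin{thm}\label{thm:prod}
Let $\{A_\alpha\}$ be a family of regular noetherian local $\Q$-algebras of dimension at most two. Then $R=\prod_\alpha A_\alpha$ is $K$-regular.
\end{thm}
\begin{proof}
Let $\fm_\alpha$ be the maximal ideal of $A_\alpha$, and let $B_\alpha$ be the localization of the polynomial ring $A_\alpha[s_1,s_2,\dots]$ at the prime ideal generated by $\fm_\alpha$. The ring $B_\alpha$ is noetherian \cite[$0_{\mathrm{III}}$.10.3.1.3]{ega} and flat over $A_\alpha$, and its maximal ideal is $\fm_\alpha B_\alpha$. Hence it is regular local of dimension at most two. It contains the field $k=\Q(s_1,s_2,\dots)$. Put $S=\prod_\alpha B_\alpha$.

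The kernel of a map $S^m\to S^l$ is a product of free $B_\alpha$-modules of rank at most $m$, and is therefore finitely generated and projective over $S$. Thus $S$ is regular coherent. By Cohen's theorem, $\widehat{B}_\alpha$ is a power series ring over a coefficient field containing $k$ \cite[Theorem 28.3]{mats}. The map $S\to\prod_\alpha\widehat{B}_\alpha$ is pure, because each $B_\alpha\to\widehat{B}_\alpha$ is faithfully flat and linear systems over a product can be solved one factor at a time. By Example \ref{ex:series} and Corollary \ref{coro:coh}, $S$ is $K$-regular.

It remains to descend to $R$. Let $R'\subset S$ be a finitely generated $R$-subalgebra. Its image in $B_\alpha$ lies in a subring $A_\alpha[s_1,\dots,s_q][1/h]$, where $q$ and $h$ depend on $\alpha$, and $h$ is nonzero modulo $\fm_\alpha$. Choose a point of $\Q^q$ at which $h$ is nonzero modulo $\fm_\alpha$. Evaluation at this point is an $A_\alpha$-algebra map from that subring to $A_\alpha$. Together these maps define a retraction $R'\to R$. Since $K$-theory commutes with filtered colimits, $NK_n(R)\to NK_n(S)=0$ is injective for all $n$. Hence $R$ is $K$-regular, by part ii) of Theorem \ref{thm:chww}, which holds for every commutative $\Q$-algebra \cite[Theorem 0.1]{chww}.
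\end{proof}

For a single ring $A_\alpha$ the theorem is classical. What the statement about products adds is uniformity. Write $1_N$ and $0_N$ for the identity and zero matrices of size $N$.

\begin{coro}\label{coro:bound}
For all $m,d,p\ge 1$ there is an integer $N$ with the following property. Let $A$ be a regular noetherian local $\Q$-algebra of dimension at most two, and let $e\in M_m(A[t_1,\dots,t_p])$ be an idempotent whose entries have degree at most $d$. Then there is a matrix $g\in GL_{m+2N}(A[t_1,\dots,t_p])$ such that the entries of $g$ and $g^{-1}$ have degree at most $N$ and
\[
g\,(e\oplus 1_N\oplus 0_N)\,g^{-1}=e(0)\oplus 1_N\oplus 0_N.
\]
\end{coro}
\begin{proof}
If the conclusion holds for a pair $(A,e)$ and some $N$, then it holds for that pair and every larger $N$. Suppose that for each $N$ there is a pair $(A_N,e_N)$ for which it fails, and put $R=\prod_NA_N$. The degrees of the $e_N$ are bounded, so they define an idempotent $e\in M_m(R[t_1,\dots,t_p])$. By Theorem \ref{thm:prod}, $e$ and $e(0)$ have the same class in $K_0$. Hence for $N$ large enough, $e\oplus 1_N\oplus 0_N$ is conjugate to $e(0)\oplus 1_N\oplus 0_N$ by a matrix which, together with its inverse, has degree at most $N$. Projecting onto $A_N$ gives a contradiction.
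\end{proof}

\appendix

\section{Noncoherence of the polynomial ring}\label{sec:noncoh}

The following is a holomorphic analogue of Soublin's example \cite{soublin}. It shows that Gersten's theorem does not apply to any Stein surface.

\begin{lem}\label{lem:noncoh}
Let $X$ be a nonempty Stein manifold of pure dimension two. Then $\cO(X)[t]$ is not coherent.
\end{lem}
\begin{proof}
Let $\{x_N:N\ge 1\}$ be an infinite closed discrete subset of $X$, and let $\fm_N$ be the maximal ideal of $\cO_{X,x_N}$. By Theorem B we may prescribe finite jets at all the $x_N$ simultaneously. Choose $f,g\in\cO(X)$ which are local coordinates centered at each $x_N$, and then $u,v\in\cO(X)$ such that
\[
u-f^N,\ v-g^N\in\fm_N^{2N}\qquad(N\ge 1).
\]
Let $Z\subset\cO(X)[t]^3$ be the module of triples $(a,b,c)$ with
\begin{equation}\label{eq:rel}
au+bv+c(f-tg)=0.
\end{equation}
We show that $Z$ is not finitely generated. For $a\in\cO(X)[t]$, write $a(x_N)\in\C[t]$ for the polynomial obtained by evaluating the coefficients of $a$ at $x_N$.

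Apply to \eqref{eq:rel} the homomorphism $\cO_{X,x_N}[t]\to\C[t][[y]]$ which sends $f$ to $ty$ and $g$ to $y$. The coefficient of $y^N$ gives $a(x_N)t^N+b(x_N)=0$. Thus $a(x_N)=0$ whenever $b$ has degree less than $N$. If $Z$ were finitely generated, then for large $N$ every element of $Z$ would satisfy $a(x_N)=0$.

On the other hand, $\fm_N^{2N}\subset\fm_N\cdot(f^N,g^N)$. Hence at $x_N$ the pair $(u,v)$ is obtained from $(f^N,g^N)$ by a matrix which is the identity modulo $\fm_N$. Inverting it, we get
\[
f^N=\alpha u+\beta v,\qquad g^N=\gamma u+\epsilon v
\]
in $\cO_{X,x_N}$, with $\alpha(x_N)=1$ and $\gamma(x_N)=0$. Because $f-tg$ divides $f^N-t^Ng^N$, there is a solution of \eqref{eq:rel} over $\cO_{X,x_N}[t]$, of degree at most $N$, whose first entry is $\alpha-t^N\gamma$. The local solutions of degree at most $N$ form a coherent sheaf on $X$. By Theorem A it has a global section with $a(x_N)\ne 0$. Hence $Z$ is not finitely generated, and the ideal $(u,v,f-tg)$ is not finitely presented.
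\end{proof}

\end{document}
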